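# A short proof of the BGG resolution for tensor modules of $\mathfrak{gl}(m|n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulembier proved that tensor modules of $\mathfrak{gl}(m|n)$ and their duals have resolutions by direct sums of parabolic Verma modules, for a large class of parabolic subalgebras. We give a short proof. The resolution is the quotient of the standard resolution by an exact subcomplex, which is found by taking two orthogonal complements and applying Nakayama's lemma. The only outside result used is the Poincaré–Birkhoff–Witt (PBW) theorem.

## 1. Introduction

Let $\mathfrak g=\mathfrak{gl}(m|n)$ over $\mathbb C$. As in [C1], a parabolic subalgebra $\mathfrak p$ contains the upper triangular matrices, so it is an algebra of block upper triangular matrices. Write $\mathfrak g=\mathfrak n^-\oplus\mathfrak l\oplus\mathfrak n^+$ for the block decomposition, with $\mathfrak p=\mathfrak l\oplus\mathfrak n^+$, and put
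$$\operatorname{Ind}E=U(\mathfrak g)\otimes_{U(\mathfrak p)}E .$$
We regard $\mathfrak l$-modules as $\mathfrak p$-modules killed by $\mathfrak n^+$. A *$\mathfrak p$-Verma module* is $\operatorname{Ind}E$ for a finite-dimensional irreducible $\mathfrak l$-module $E$. A *tensor module* is a submodule of a tensor power of $\mathbb C^{m|n}$.

**Theorem A** (Coulembier [C1, Theorems 1 and 8]). *Suppose that either*

1. *$V$ is a tensor module and $\mathfrak p\supset\mathfrak{gl}(n)$, or*
2. *$V$ is the dual of a tensor module and $\mathfrak p\supset\mathfrak{gl}(m)$.*

*Then each $H_k=H_k(\mathfrak n^-,V)$ is a finite-dimensional semisimple $\mathfrak l$-module, and there is an exact sequence of $\mathfrak g$-modules*
$$\cdots\to\operatorname{Ind}H_2\to\operatorname{Ind}H_1\to\operatorname{Ind}H_0\to V\to0. \tag{1}$$
*In particular, $V$ has a resolution by finite direct sums of $\mathfrak p$-Verma modules.*

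In [C1] the space $H_k$ is written $H^k(\mathfrak n,V)$.

### Known proofs

The case $n=0$ is the classical resolution of Bernstein–Gelfand–Gelfand and Lepowsky [BGG, Le]. Cheng, Kwon and Lam [CKL] proved case 1 for $\mathfrak l=\mathfrak{gl}(m)\oplus\mathfrak{gl}(n)$. They take a generalized eigenspace of the Casimir operator and then split its filtration using Brundan's Kazhdan–Lusztig theory. I know of two routes to the general statement.

* **Super duality.** As noted in [C2], one can transport the classical resolution through the equivalence of categories of Cheng and Lam [CL]. This requires both that equivalence and the classical theorem.
* **Splitting operators.** Coulembier's direct proof [C1] adapts the method of Čap–Slovák–Souček and Calderbank–Diemer [CSS, CD]. It computes both Kostant differentials and builds a twisted de Rham complex of coinduced modules. It then inverts a deformed Laplacian, constructs projections and splitting operators, proves the compressed sequence exact, and dualizes. The paper [C2] extends this proof, in particular to all finite-dimensional irreducible unitary modules.

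For Lie algebras, Čap and Souček [CS] also identify the compressed sequence with an eigenspace of the Casimir operator.

### What is new

The contribution is the proof in Section 4. It uses no Laplacian, Casimir operator, splitting operator, coinduced module or Ext computation. It needs no formula for the adjoint differential. It does not assume the classical theorem, which it reproves. The key observation is that the orthogonal complements of the cycles and of the boundaries are $\mathfrak p$-submodules, and that Nakayama's lemma then gives the terms and the exactness of (1) together.

The ingredients are classical. The standard resolution is from [BGG], and we construct it with H. Cartan's differential Lie superalgebra. The use of a positive form on chains is due to Kostant [Ko]. Discarding an exact subcomplex is the usual way to minimize a free resolution, and it also underlies Rumin's complex [Ru] (see also [DH]).

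Sections 2–5 contain the whole proof of Theorem A, including the standard facts. Section 6 shows that the abstract form of [C1, Theorem 8] is covered too. The appendix, which is not used elsewhere, recovers the separate description of $H_k$ in [C1, Theorem 4].

## 2. A general statement

All spaces are complex superspaces, $|x|$ denotes parity, and the sign rule is in force. "Graded" and "degree" refer to an additional $\mathbb Z$-grading. A graded space is *admissible* if its components are finite-dimensional and vanish in all sufficiently high degrees. Tensor products of admissible spaces are admissible.

An *inner product* is a positive definite Hermitian form, linear in the first variable, for which components of different degree or parity are orthogonal. Tensor products carry the inner product $\langle e\otimes f,e'\otimes f'\rangle=\langle e,e'\rangle\langle f,f'\rangle$. If the operators $S,T$ have the same parity and have adjoints, then
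$$(S\otimes1+1\otimes T)^*=S^*\otimes1+1\otimes T^*. \tag{2}$$
The sign in $(1\otimes T)(e\otimes f)=(-1)^{|T||e|}e\otimes Tf$ does no harm, because $\langle e,e'\rangle\ne0$ forces $|e|=|e'|$.

Let $\mathfrak g=\bigoplus_i\mathfrak g_i$ be any graded Lie superalgebra. Put
$$\mathfrak n^-=\mathfrak g_{<0},\qquad \mathfrak l=\mathfrak g_0,\qquad \mathfrak n^+=\mathfrak g_{>0},\qquad \mathfrak p=\mathfrak g_{\ge0},$$
and let $a\mapsto a_-$ be the projection onto $\mathfrak n^-$ along $\mathfrak p$. A *star* is an even antilinear involution $\dagger$ of $\mathfrak g$ with $[x,y]^\dagger=[y^\dagger,x^\dagger]$ and $\mathfrak g_i^\dagger=\mathfrak g_{-i}$.

**Theorem B.** *Let $\mathfrak g$ be a graded Lie superalgebra with a star, and let $V$ be a graded $\mathfrak g$-module. Suppose that $V$ and $\mathfrak n^-$ are admissible and have inner products such that*
$$\langle xv,w\rangle=\langle v,x^\dagger w\rangle\qquad(x\in\mathfrak g,\ v,w\in V), \tag{U1}$$
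$$\langle[x,a]_-,b\rangle=\langle a,[x^\dagger,b]\rangle\qquad(x\in\mathfrak p,\ a,b\in\mathfrak n^-). \tag{U2}$$
*Then each $H_k(\mathfrak n^-,V)$ is a direct sum of finite-dimensional irreducible $\mathfrak l$-modules, and there is an exact sequence (1).*

By PBW, $\operatorname{Ind}E=U(\mathfrak n^-)\otimes E$ as an $\mathfrak n^-$-module. Hence $\operatorname{Ind}$ is exact, preserves admissibility, and satisfies $\operatorname{Ind}E/\mathfrak n^-\operatorname{Ind}E=E$.

## 3. The standard resolution

This section is standard and does not use the inner products.

Let $\epsilon$ be an odd variable of degree $0$, with $\epsilon^2=0$. For a Lie superalgebra $\mathfrak a$, let $\mathfrak a[\epsilon]=\mathbb C[\epsilon]\otimes\mathfrak a=\mathfrak a\oplus\epsilon\mathfrak a$. Thus $[x,\epsilon y]=(-1)^{|x|}\epsilon[x,y]$ and $[\epsilon x,\epsilon y]=0$. This Lie superalgebra has the odd derivation $d=\partial/\partial\epsilon$, of square zero. Put
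$$\Lambda_k=S^k(\epsilon\mathfrak n^-),\qquad C_k=\Lambda_k\otimes V .$$
Our differentials will be odd. Shifting the parity of the terms with $k$ odd makes them even and turns $C_k$ into the usual chain space $\Lambda^k\mathfrak n^-\otimes V$. We leave this shift implicit.

There are two actions on $C_k$. Each is obtained by the Leibniz rule from the action on $V$ and an action on $\mathfrak n^-$.

* An element $x\in\mathfrak p$ acts on $\mathfrak n^-\cong\mathfrak g/\mathfrak p$ by $a\mapsto[x,a]_-$. This makes $C_k$ a $\mathfrak p$-module, with action written $x\cdot c$.
* An element $y\in\mathfrak n^-\oplus\mathfrak l$ acts on $\mathfrak n^-$ by $a\mapsto[y,a]$. We write $L(y)$ for the resulting operator on $C_k$.

The two actions agree on $\mathfrak l$.

**Lemma.** *The module $V$ has a resolution $(D,d)$ by graded $\mathfrak g$-modules with $D_k=\operatorname{Ind}C_k$. The induced differential $\partial$ on $D/\mathfrak n^-D=C$ is $\mathfrak l$-linear and has homology $H_\bullet(\mathfrak n^-,V)$. For $y\in\mathfrak n^-$, the operator $L(y)$ maps cycles of $\partial$ to boundaries.*

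*Proof.* Let $R=U(\mathfrak g[\epsilon])/U(\mathfrak g[\epsilon])\,\mathfrak p[\epsilon]$. It is a complex of $\mathfrak g$-modules under $d$, in which the homological index counts the factors from $\epsilon\mathfrak g$. By PBW,
$$R=U(\mathfrak n^-[\epsilon])=U(\mathfrak n^-)\otimes\Lambda .$$
Put $D=R\otimes V$, with the diagonal action of $\mathfrak g$ and the differential $d\otimes1$.

*Exactness.* Symmetrization identifies the complex $R$ with $S(\mathfrak n^-[\epsilon])$. On this algebra let $s$ be the odd derivation with $s(y)=\epsilon y$ and $s(\epsilon y)=0$. The derivation $ds+sd$ is the identity on generators, so it is multiplication by $j$ on $S^j$. Hence the homology of $R$ is the line spanned by $1$. This is the trivial $\mathfrak g$-module, since $x\cdot1=d(\epsilon x\cdot 1)$. Therefore $D$ resolves $V$.

*The terms.* The subspace $\Lambda\subset R$ is the image of $S(\epsilon\mathfrak g)$. It is a $\mathfrak p$-submodule isomorphic to $S(\epsilon(\mathfrak g/\mathfrak p))$. So $C_k\subset D_k$ is a $\mathfrak p$-submodule with the first action above. The resulting map $\operatorname{Ind}C_k\to D_k$ sends $u\otimes\omega\otimes v$, for $u\in U(\mathfrak n^-)$, to $u\omega\otimes v$ plus terms of lower PBW filtration in $U(\mathfrak n^-)$. It is therefore bijective. In particular $D$ is a free $U(\mathfrak n^-)$-resolution of $V$, so $D/\mathfrak n^-D$ computes $H_\bullet(\mathfrak n^-,V)$.

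*Cartan's formula.* For $a\in\mathfrak n^-[\epsilon]$ define $r_a(u\otimes v)=(-1)^{|a||u|}ua\otimes v$, where $u\in U(\mathfrak n^-[\epsilon])$. The Leibniz rule gives $[d,r_a]=r_{da}$. The operators $r_a$ supercommute with $\mathfrak n^-$, so they descend to $C$.

Let $y\in\mathfrak n^-$. On $C$, the operator $r_{\epsilon y}$ is left multiplication by $\epsilon y$, which we denote $\xi_y$. For $c\in C$ we have $yc=r_yc+L(y)c$ in $D$, so $r_y$ descends to $-L(y)$. Thus
$$[\partial,\xi_y]=-L(y). \tag{3}$$
If $\partial c=0$, this gives $L(y)c=-\partial(\xi_yc)$. ∎

Formula (3), together with $\partial C_0=0$, is the usual recursive definition of the Chevalley–Eilenberg boundary.

## 4. Proof of Theorem B

Let $B_k\subset Z_k\subset C_k$ be the boundaries and the cycles of $\partial$.

**Step 1: two orthogonal complements.** Transfer the inner product of $\mathfrak n^-$ to $\epsilon\mathfrak n^-$, and view $\Lambda_k$ as the space of supersymmetric tensors in $(\epsilon\mathfrak n^-)^{\otimes k}$. This gives an inner product on $C_k$. By (U1), (U2) and (2), the two actions are adjoint:
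$$\langle x\cdot c,c'\rangle=\langle c,L(x^\dagger)c'\rangle\qquad(x\in\mathfrak p). \tag{4}$$
Taking $x\in\mathfrak l$ shows that the orthogonal complement of a graded $\mathfrak l$-submodule is an $\mathfrak l$-submodule. So each finite-dimensional graded component of $C_k$ is semisimple over $\mathfrak l$, and the same holds for $H_k$. Put
$$P_k=Z_k^\perp\ \subset\ Q_k=B_k^\perp .$$
For $x\in\mathfrak n^+$ the Lemma gives $L(x^\dagger)Z_k\subset B_k$, so (4) gives $x\cdot Q_k\subset P_k$. Hence $P_k$ and $Q_k$ are $\mathfrak p$-submodules of $C_k$, and $\mathfrak n^+$ kills $Q_k/P_k$. As $\mathfrak l$-modules,
$$Q_k/P_k\cong B_k^\perp\cap Z_k\cong Z_k/B_k=H_k. \tag{5}$$

**Step 2: Nakayama's lemma.** We claim that the map
$$\operatorname{Ind}Q_k\oplus\operatorname{Ind}P_{k+1}\longrightarrow D_k,\qquad(q,p)\longmapsto q+dp, \tag{6}$$
is bijective. Modulo $\mathfrak n^-$ it becomes
$$Q_k\oplus P_{k+1}\longrightarrow C_k,\qquad(q,p)\longmapsto q+\partial p .$$
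This map is bijective, because $\partial$ maps $P_{k+1}$ isomorphically onto $B_k$ and $C_k=Q_k\oplus B_k$.

So the cokernel $N$ of (6) satisfies $N=\mathfrak n^-N$. The degrees in $N$ are bounded above and $\mathfrak n^-$ lowers degree, so $N=0$. Both sides of (6) are isomorphic to $U(\mathfrak n^-)\otimes C_k$ as graded spaces, so they have the same finite dimension in each degree. The claim follows.

**Step 3: the quotient.** By Step 2, $d$ is injective on every $\operatorname{Ind}P_k$ (note that $P_0=0$), and
$$K_k:=\operatorname{Ind}P_k\oplus d\operatorname{Ind}P_{k+1}\ \subset\ \operatorname{Ind}Q_k\oplus d\operatorname{Ind}P_{k+1}=D_k .$$
The $K_k$ form a subcomplex of $\mathfrak g$-modules. It is exact: if $d(p+dp')=0$, then $dp=0$, so $p=0$. Therefore $D/K$ is again a resolution of $V$. By (5), its terms are
$$D_k/K_k\cong\operatorname{Ind}Q_k/\operatorname{Ind}P_k\cong\operatorname{Ind}H_k .\qquad∎$$

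## 5. Proof of Theorem A

Let $E_{ij}$ be the matrix units, with $|i|=0$ for $i\le m$ and $|i|=1$ for $i>m$. Let $z\in\mathfrak g$ be the diagonal matrix equal to $-t$ on the $t$-th block of $\mathfrak l$. Grade $\mathfrak g$ and $V$ by the eigenvalues of $z$. Then $\mathfrak g_{\ge0}=\mathfrak p$.

Put $\sigma=1$ in case 1 and $\sigma=-1$ in case 2. The antilinear map with
$$E_{ij}^\dagger=\sigma^{|i|+|j|}E_{ji}$$
reverses matrix products, so it is a star.

*Condition (U1).* In case 1 it holds for $\mathbb C^{m|n}$, with the standard basis orthonormal. In case 2 it holds for $(\mathbb C^{m|n})^*$, with the dual basis orthonormal. Indeed,
$$E_{ij}e_k^*=-\delta_{ik}(-1)^{(|i|+|j|)|i|}e_j^*,$$
and exchanging $i$ and $j$ multiplies the sign by $(-1)^{|i|+|j|}$.

By (2), condition (U1) passes to tensor powers. It passes to submodules by restriction, and to quotients by taking orthogonal complements. The dual of a tensor module is a quotient of a tensor power of $(\mathbb C^{m|n})^*$. So (U1) holds for $V$ in both cases.

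*Condition (U2).* The bilinear form $(a,b)=\sigma\operatorname{str}(ab)$ on $\mathfrak g$ is invariant. Put $\langle a,b\rangle=(b^\dagger,a)$. Then
$$\langle[x,a],b\rangle=([b^\dagger,x],a)=\langle a,[x^\dagger,b]\rangle .$$
Distinct matrix units are orthogonal. Hence $\mathfrak p\perp\mathfrak n^-$, and the identity (U2) follows. It remains to check positivity on $\mathfrak n^-$. We have
$$\langle E_{ij},E_{ij}\rangle=\begin{cases}(-1)^{|j|}&\text{in case 1,}\\ (-1)^{|i|+1}&\text{in case 2.}\end{cases}$$
Let $E_{ij}\in\mathfrak n^-$, so that $i>j$. If $\mathfrak p\supset\mathfrak{gl}(n)$, then $j\le m$. If $\mathfrak p\supset\mathfrak{gl}(m)$, then $i>m$. In both cases $\langle E_{ij},E_{ij}\rangle=1$.

Theorem B now applies. Each $H_k$ is finite-dimensional because $C_k$ is. ∎

## 6. Other cases covered by Theorem B

**The abstract theorem of [C1].** Theorem 8 of [C1] is stated for a finite-dimensional $\mathfrak g$ with a parabolic grading and a star, and a finite-dimensional irreducible $V$, under two hypotheses. The first is (U1). The second asks for a weight basis $\{X_\alpha\}$ of $\mathfrak n^+$ such that the bilinear pairing $\beta(X_\alpha^\dagger,X_\gamma)=(-1)^{|X_\alpha|}\delta_{\alpha\gamma}$ satisfies
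$$\beta([a,x]_-,X)=\beta(a,[x,X]_{\mathfrak n^+})\qquad(a\in\mathfrak n^-,\ x\in\mathfrak g,\ X\in\mathfrak n^+).$$
This implies (U2). Put $\langle a,b\rangle=(-1)^{|a|}\beta(a,b^\dagger)$, so that the $X_\alpha^\dagger$ are orthonormal. Both sides of (U2) vanish unless $|x|=|a|+|b|$, and in that case
$$\langle[x,a]_-,b\rangle=-(-1)^{|b|+|x||a|}\beta(a,[x,b^\dagger])=(-1)^{|a|}\beta(a,[b^\dagger,x])=\langle a,[x^\dagger,b]\rangle .$$
So Theorem B contains that theorem.

**Unitary modules and $\mathfrak{sl}(m|n)$.** Section 5 uses only that $V$ is finite-dimensional, graded, and satisfies (U1). It therefore also proves the extension of Theorem A to irreducible star representations given in [C2]; one grades $V$ by the eigenvalues of $z$, shifted by a constant. The grading, the star and both inner products restrict to $\mathfrak{sl}(m|n)$, so the result holds there too.

**Infinite dimension.** Theorem B does not require $\mathfrak g$ or $V$ to be finite-dimensional, nor $V$ to be irreducible.

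## Appendix. Which Verma modules occur

The following criterion is [C1, Theorem 4], the analogue of a theorem of Kostant [Ko]. The proof above does not need it, but the same setup gives it quickly.

Keep the notation of Section 5. Choose homogeneous bases of $\mathfrak g$ with $(x^i,x_j)=\delta_{ij}$. The tensor $\sum_i(-1)^{|x_i|}x^i\otimes x_i$ is invariant and supersymmetric, and its image in $U(\mathfrak g)$ is the Casimir element $\Omega$. Let $\chi(\mu)$ be the scalar by which $\Omega$ acts on a highest weight module of highest weight $\mu$.

**Proposition.** *In Theorem A, let $V$ be irreducible with highest weight $\lambda$. Then $H_k$ is isomorphic to the sum of those irreducible $\mathfrak l$-submodules of $C_k$ whose highest weight $\mu$ satisfies $\chi(\mu)=\chi(\lambda)$.*

*Proof.* By PBW, $\Omega\in\Omega_0+\mathfrak n^-U(\mathfrak g)$ for some $\Omega_0\in U(\mathfrak l)$. So $\Omega$ acts on $M/\mathfrak n^-M$ as $\Omega_0$, for every $\mathfrak g$-module $M$. Taking $M=\operatorname{Ind}E$ shows that $\Omega_0$ acts by $\chi(\mu)$ on an irreducible $\mathfrak l$-module $E$ of highest weight $\mu$.

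Write $x'$ and $x''$ for the actions on the two factors of $D=R\otimes V$, and put
$$h=\sum_i\big((x^i)'+2(x^i)''\big)(\epsilon x_i)' .$$
By invariance of the tensor above, $h$ supercommutes with $\mathfrak g$. By its supersymmetry,
$$dh+hd=\sum_i(-1)^{|x_i|}\big((x^i)'+2(x^i)''\big)x_i'=\Omega-\chi(\lambda). \tag{7}$$

Take for $\{x_i\}$ an orthonormal basis $\{y_a\}$ of $\mathfrak n^-$ consisting of matrix units, together with a basis of $\mathfrak p$. The vector dual to $y_a$ is $y_a^\dagger$, and $\epsilon\mathfrak p$ kills $\Lambda$. So $h$ preserves $C$ and acts there as $\sum_a\big((y_a^\dagger)'+2(y_a^\dagger)''\big)\xi_{y_a}$.

Rescale the inner product on each $\Lambda_k$ so that $\xi_{y_a}^*$ is the derivation $\iota_a=\partial/\partial(\epsilon y_a)$. On $C$ we then have
$$h^*=\sum_a\iota_a(\operatorname{ad}y_a+2y_a''),$$
and hence, for $y\in\mathfrak n^-$,
$$[h^*,\xi_y]=\operatorname{ad}y+2y''+\sum_a\iota_a\circ[y_a,\epsilon y].$$
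Here $[y_a,\epsilon y]$ acts by multiplication. It has lower degree than $y_a$, so $\iota_a$ moves past it with the sign $(-1)^{(|y_a|+1)(|y|+1)}$. The same sign converts $[y_a,\epsilon y]$ into $[y,\epsilon y_a]$. The last sum is therefore $\sum_a[y,\epsilon y_a]\,\iota_a=\operatorname{ad}y$, and so $[h^*,\xi_y]=2L(y)$.

By (3), the operator $h^*+2\partial$ supercommutes with every $\xi_y$. It kills $C_0$, so it is zero. Reducing (7) modulo $\mathfrak n^-$ now gives
$$\Omega_0-\chi(\lambda)=-2(\partial\partial^*+\partial^*\partial)\quad\text{on }C_k .$$
The kernel of the right side is $Z_k\cap B_k^\perp$, which is isomorphic to $H_k$ by (5). ∎
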